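# THE CRITICAL FIELD FOR LOCALIZATION IN A LANDAU BAND WITH RANDOMLY LOCATED DELTA IMPURITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest Landau band with delta impurities of random strengths, placed either one to a unit square or according to a Poisson process. We show that the critical field is one flux quantum per impurity. At every field above this value there is spectral and dynamical localization in an interval around the Landau level, and in the whole band if the strengths are broadly distributed. At or below this value dynamical localization of the whole band fails for every admissible distribution of strengths. At high fields the whole band is localized for every admissible distribution, and the eigenfunctions decay at a rate at least proportional to the field.

## 1. Introduction

The theory of the Integer Quantum Hall Effect requires that a disordered Landau band have localized states and yet carry a Hall current. For potentials of Anderson type, localization is known near the band edges,$^1$ while Germinet, Klein and Schenker$^2$ showed that dynamical localization must fail somewhere in each isolated band. Point impurities behave differently, because a wave function which vanishes at every impurity does not feel them. For impurities on a lattice and a large field $B$, Dorlas, Macris and Pulé$^{3,4}$ proved that the Landau level stays infinitely degenerate and that the rest of the band is localized. In Ref. 4 the decay rate is proportional to $B$.

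Pulé and Scrowston$^5$ extended the single band result to impurities with random positions, one in each unit square. Their theorem gives pure point spectrum and a decay rate of order $B^{1/4}$, for $B$ above an unspecified large constant. As far as we know it is still the strongest localization result for this model. For Poisson impurities the degeneracy of the Landau level was proved in Ref. 6, but we know of no proof of localization in the band. The Poisson theorem of Ref. 7 concerns the bottom of the spectrum without a magnetic field. A recent preprint$^8$ on pure point spectrum at all disorders concerns the non-magnetic lattice Anderson model, and asserts neither exponential decay nor dynamical localization.

In this paper we find the exact field above which the whole band can be dynamically localized. We treat the model of Ref. 5 and the Poisson model together. Put $\kappa=B/4$, so that there are $2\kappa/\pi$ flux quanta per impurity. Theorem 3.1 contains the following statements.

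- For every $\kappa>\pi/2$ there is spectral and dynamical localization in an interval around the Landau level. It extends to the whole band if the strengths are spread over sufficiently many orders of magnitude.
- For $\kappa\le\pi/2$ the whole band is never dynamically localized.
- For large $\kappa$ the theorem of Ref. 5 holds with the rate $\kappa^{1/4}$ replaced by $c\kappa$, with dynamical localization, and for Poisson impurities as well.

Ref. 4 asks, for its lattice model, whether any regime lies between the one with a degenerate level and a bounded localization length and the one with neither. In our models the degenerate level is always surrounded by localized states, and its absence always forces unbounded transport. Numerical evidence for a bounded localization length at low concentration was given in Ref. 9. Two questions remain open. For moderate $\kappa>\pi/2$ and narrowly distributed strengths we control only a neighbourhood of the Landau level, and for $\kappa\le\pi/2$ we do not determine the spectral type.

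The value $\pi/2$ is familiar as the threshold for the *degeneracy*. It appears in the density of states of Brézin, Gross and Itzykson,$^{10}$ in the density theorems for the Bargmann–Fock space,$^{11,12}$ and in the counting of zero modes on a torus.$^{13}$ Away from the critical value, what we prove about the degeneracy is essentially known. We include a short proof because we need the critical case too.

As in Refs. 3–5 we reduce the problem to a random matrix. Near the Landau level this is almost the Gram matrix of the coherent states at the impurities. It is far from diagonal when $\kappa$ is close to $\pi/2$, and clusters of impurities give it arbitrarily small eigenvalues. Our main new estimates are on its inverse. They use Hörmander's theorem$^{14}$ with the singular weights of Berndtsson and Ortega-Cerdà,$^{15}$ here given random radii, and a weighted argument of the kind used for Bergman kernels by Christ and Delin.$^{16}$ The induction on scales combines multiscale analysis$^{17}$ with fractional moments;$^{18}$ compare the doubling inequality of Ref. 19. Delocalization is obtained from an ergodic version of Battle's proof$^{20}$ of the Balian–Low theorem. Related obstructions are found in Refs. 2 and 21.

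Section 2 defines the model. In Section 3 we state the main theorem, determine the kernel of the Hamiltonian and prove a localization criterion. Its conditions are verified in Section 4. Section 5 deduces localization, and Section 6 treats $\kappa\le\pi/2$.

## 2. Definition and Self-Adjointness of the Hamiltonian

Let $B_n$ be the half-open unit square, or *cell*, centred at $n\in\mathbb Z[i]$. It contains $N_n$ impurities. We consider two models: either $N_n=1$ for all $n$, or the $N_n$ are independent Poisson variables of mean one. The positions relative to the centres of the cells are i.i.d., with a density on $B_0$ bounded by $r_b$. The first model includes that of Ref. 5, and the second includes the homogeneous Poisson process.

Impurities are labelled $j,k,l$, and $\zeta_j\in\mathbb C$ is the position of $j$. We write $j\in B_n$ if $\zeta_j\in B_n$. For $\Lambda\subset\mathbb Z[i]$ we write $j\in\Lambda$ if $j\in B_n$ for some $n\in\Lambda$, and $N_\Lambda$ is the number of such $j$.

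The strengths $\omega_j$ are i.i.d. and independent of the positions. Their law $\mu$ is supported in $[-R,R]$ and has a density $\rho\le\rho_b$. We measure its concentration on a logarithmic scale by
$$D=\operatorname*{ess\,sup}_t|t|\rho(t)\le R\rho_b .$$
For example, $D\to0$ as $\delta\to0$ if $\rho(t)$ is proportional to $(|t|+\delta)^{-1}$ on $[-1,1]$. Almost surely the positions are distinct and the strengths are non-zero.

In both models $\mathbb E(1+\epsilon)^{N_\Lambda}\le e^{\epsilon|\Lambda|}$ for $\epsilon>0$. Hence
$$\mathbb P\big(N_\Lambda>(1+\epsilon)|\Lambda|\big)\le\mathbb E(1+\epsilon)^{N_\Lambda-(1+\epsilon)|\Lambda|}\le e^{-c(\epsilon)|\Lambda|},\tag{2.1}$$
and almost surely $N_n\le C\log(2+|n|)$. By independence in the first model and Mecke's formula in the second, for $u\ge0$,
$$\mathbb E\sum_{j\in B_0}\prod_{k\ne j}\big(1+u(\zeta_k-\zeta_j)\big)\le\exp\Big(r_b\int_{\mathbb C}u\Big).\tag{2.2}$$

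Put $\beta=2\kappa/\pi$. The lowest Landau level $\mathcal H_0$ consists of the $\psi\in L^2(\mathbb C)$ for which $e^{\kappa|z|^2}\psi(z)$ is entire. Let $P_0$ be the projection onto it. The unit vectors
$$f_x(z)=\sqrt\beta\,\exp\big(2\kappa\bar xz-\kappa|x|^2-\kappa|z|^2\big)$$
satisfy $\psi(x)=\sqrt\beta\langle f_x,\psi\rangle$ for $\psi\in\mathcal H_0$, and $|\langle f_x,f_y\rangle|=e^{-\kappa|x-y|^2}$. With $f_j=f_{\zeta_j}$, the Hamiltonian is
$$H=\frac{\pi}{2\kappa}P_0\sum_j\omega_j\delta(\cdot-\zeta_j)P_0=\sum_j\omega_j|f_j\rangle\langle f_j| .\tag{2.3}$$
It is unbounded in the Poisson model.

**Lemma 2.1:** *With probability one, (2.3) is essentially self-adjoint on the compactly supported functions in $L^2(\mathbb C)$.*

**Proof:** The bound on $N_n$ shows that the integral kernel satisfies
$$|H(z,z')|\le C\log\big(2+\min(|z|,|z'|)\big)e^{-\kappa|z-z'|^2/4}.$$
Let $0\le\chi_L\le1$ have Lipschitz constant $1/L$, equal $1$ for $|z|\le L$ and vanish for $|z|\ge2L$. By Schur's test the kernel $(\chi_L(z)-\chi_L(z'))H(z,z')$ defines an operator of norm $O(L^{-1}\log L)$. If $H^*\psi=\pm i\psi$, its expectation in $\psi$ is $\pm2i\int\chi_L|\psi|^2$. Letting $L\to\infty$ gives $\psi=0$. $\square$

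The closure vanishes on $\mathcal H_0^\perp$, and from now on $H$ is its restriction to $\mathcal H_0$. Each $f_x$ is in the domain, and $Hf_x=\sum_l\omega_l\langle f_l,f_x\rangle f_l$. Magnetic translations by $\mathbb Z[i]$ implement the shifts of the configuration, and these shifts are ergodic.

We use two standard facts. Let $\sigma_j$ be the spectral measure of $H$ for $f_j$. The spectral averaging formula for rank one perturbations$^{22}$ says that $\int_{\mathbb R}\sigma_j(A)\,d\omega_j=|A|$ for Borel sets $A$. Thus, if $A$ depends only on the variables other than $\omega_j$,
$$\mathbb E_{\omega_j}\sigma_j(A)\le\rho_b|A|.\tag{2.4}$$
Next, suppose that $\mathcal T(n,n')\ge0$ are random variables whose means depend only on $n'-n$. Changing $n$ to $-n$ gives the mass transport identity
$$\mathbb E\sum_n\mathcal T(0,n)=\mathbb E\sum_n\mathcal T(n,0).\tag{2.5}$$

## 3. The Spectrum of $H$

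Let $\phi(d)=d/\log(e+d)$. This function is increasing and subadditive. For an interval $I$ put
$$Q_I(x,y)=\sup_{|\Phi|\le1_I}|\langle f_x,\Phi(H)f_y\rangle|\le1,$$
where the supremum is over Borel functions.

**Definition.** *$H$ is localized in $I$ with rate $m>0$ if the following hold.*

*(L1) With probability one the spectrum in $I$ is pure point, and every eigenfunction with eigenvalue in $I\setminus\{0\}$ satisfies $|\psi(z)|\le C_\psi e^{-m|z|}$.*

*(L2) There are $C,c>0$ such that $\mathbb E\,Q_I(x,y)\le Ce^{-c\phi(|x-y|)}$ for all $x,y\in\mathbb C$.*

Condition (L2) is a strong form of dynamical localization. It implies, for all $p>0$,
$$\sup_y\mathbb E\sup_t\int|z-y|^p\,\big|(e^{-itH}1_I(H)f_y)(z)\big|^2dz<\infty .$$

**Theorem 3.1:** *The following hold in both models.*

*(a) With probability one, $0$ is an eigenvalue of $H$ if and only if $\kappa>\pi/2$. It then has infinite multiplicity, with $2\kappa/\pi-1$ states per unit area. All other eigenvalues are simple.*

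*(b) For every $\kappa>\pi/2$ and every $\mu$ there are $\lambda_0,m>0$ such that $H$ is localized in $[-\lambda_0,\lambda_0]$ with rate $m$.*

*(c) For every $\kappa>\pi/2$ there are $D_0,m>0$, independent of $\mu$, such that $H$ is localized in $\mathbb R$ with rate $m$ whenever $D\le D_0$.*

*(d) There are $\kappa_0,c_0>0$, depending only on the law of the positions, such that $H$ is localized in $\mathbb R$ with rate $c_0\kappa$ whenever $\kappa\ge\kappa_0$ and $D\le e^{c_0\kappa}$. For any fixed $\mu$ this covers all large $\kappa$.*

*(e) If $0<\kappa\le\pi/2$, then for every $\mu$*
$$\lim_{T\to\infty}\frac1T\int_0^Tdt\ \mathbb E\int_{B_0}dy\int_{\mathbb C}dz\,|z-y|^2\,|(e^{-itH}f_y)(z)|^2=\infty.\tag{3.1}$$
*In particular $H$ is not localized in $\mathbb R$.*

Part (a) is the content of the next two lemmas. Let $\mathcal N$ be the space of $\psi\in\mathcal H_0$ which vanish at every impurity, and let $P_{\mathcal N}$ be the projection onto it. The first lemma is the analogue of Simon's simplicity theorem for the Anderson model.$^{23}$

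**Lemma 3.2:** *With probability one, $\ker H=\mathcal N$ and all non-zero eigenvalues are simple.*

**Proof:** Let $A_j$ consist of $0$ and the eigenvalues of $H-\omega_j|f_j\rangle\langle f_j|$. It is countable and does not depend on $\omega_j$. By (2.4), almost surely $\sigma_j(A_j)=0$ for all $j$. A multiple eigenvalue of $H$ has an eigenvector orthogonal to $f_j$, so it belongs to $A_j$. Hence if $\lambda$ is zero or a multiple eigenvalue, then $\sigma_j(\{\lambda\})=0$ for all $j$, and the eigenspace lies in $\mathcal N$. Clearly $\mathcal N\subset\ker H$. $\square$

**Lemma 3.3:** *We have $\mathbb E\int_{B_0}P_{\mathcal N}(z,z)\,dz=\max(\beta-1,0)$. With probability one, $\mathcal N=\{0\}$ if $\beta\le1$ and $\dim\mathcal N=\infty$ if $\beta>1$.*

**Proof:** The map $\xi\mapsto\sum\xi_jf_j$ on finitely supported sequences in $l^2$ is closable, since its adjoint is defined on every $f_x$. Let $F=J|F|$ be the polar decomposition of its closure, so that $JJ^*=1-P_{\mathcal N}$. Let $(e_j)$ be the standard basis. Applying (2.5) to $\mathcal T(n,n')=\sum_{j\in B_n}\int_{B_{n'}}|Je_j|^2$ gives
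$$\beta-\mathbb E\int_{B_0}P_{\mathcal N}(z,z)\,dz=\mathbb E\sum_{j\in B_0}\|Je_j\|^2\le1.\tag{3.2}$$
The event $\mathcal N\ne\{0\}$ has probability zero or one. In the first case (3.2) gives $\beta\le1$.

In the second case take $0\ne\psi\in\mathcal N$. Dividing $\psi$ by a suitable power of $z-\zeta_j$ gives an element of $\mathcal H_0$ which vanishes at every impurity except $j$. Hence $F$ is injective, $J$ is an isometry, and equality holds in (3.2). The expected density of $\mathcal N$ is therefore $\beta-1$. It is positive because $\mathcal N\neq\{0\}$, so $\beta>1$. The ergodic theorem gives $\operatorname{Tr}P_{\mathcal N}=\infty$. $\square$

For parts (b)–(d) we use the matrix of Refs. 3 and 5,
$$M^\lambda=G-\lambda\Omega^{-1},\qquad G_{jk}=\langle f_j,f_k\rangle,\qquad\Omega=\operatorname{diag}(\omega_j).$$
For finite $\Lambda$ let $G_\Lambda$ and $M_\Lambda^\lambda$ be the restrictions to the impurities in $\Lambda$, and let $\Gamma_\Lambda=(M^\lambda_\Lambda)^{-1}$. A translation of all positions conjugates these matrices by a diagonal unitary matrix.

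For integers $L$ let $\Lambda_L(n)=\{n':|n'-n|_\infty\le L\}$. For $\Lambda\subset\Lambda_L(n)$ define
$$Y_L(n,\Lambda)=\max_{j,k\in\Lambda,\ j\in B_n}|\Gamma_\Lambda(j,k)|\,w_k,\qquad w_k=e^{-\frac\kappa2\left(L+\frac12-|\zeta_k-n|_\infty\right)^2},$$
$$W_\Lambda=(1+N_\Lambda)^3(1+\|\Gamma_\Lambda\|).$$
An empty maximum is zero, and both quantities are infinite if $M_\Lambda^\lambda$ is singular. The weights are chosen so that
$$|G_{kl}|\le w_k\,e^{-\kappa|\zeta_k-\zeta_l|^2/2}\le w_k^2\qquad\text{for }k\in\Lambda_L(n),\ l\notin\Lambda_L(n).\tag{3.3}$$

**Theorem 3.4:** *Fix $\tau\in(0,1)$ and $b\ge5$. There is $q>1$, depending only on $b$, with the following property. Let $L_0\ge25$ be an integer, let $\lambda\in\mathbb R$, and let*
$$\max\{2/\tau,\log(1+D)\}\le\theta\le\frac{\kappa L_0}{2q\log L_0}.\tag{3.4}$$
*Suppose that*

*(P1) $\ \mathbb P\big(Y_{L_0}(0,\Lambda)>L_0^{-q\theta}\big)\le L_0^{-q}$ for all $\Lambda\subset\Lambda_{L_0}(0)$,*

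*(P2) $\ \mathbb E\,W_\Lambda^\tau\le(1+D)^\tau L^b$ for all $L\ge2$ and $\Lambda\subset\Lambda_L(0)$.*

*Define $L_{\nu+1}=2L_\nu+\lceil\sqrt{L_\nu}\,\rceil$ and $m=\theta/(2L_0)$. Then for all $\nu\geq0$ and all $n$,*
$$\mathbb P\Big(Y_{L_\nu}\big(n,\Lambda_{L_\nu}(n)\big)>e^{-mL_\nu}\Big)\le\exp\Big(-\frac{L_\nu}{2L_0(\nu+1)}\Big).\tag{3.5}$$

**Proof:** We have $L_\nu\ge2^\nu L_0$ and $L_{\nu+1}\le2L_\nu(1+L_\nu^{-1/2})\le3L_\nu$. Since $\sum_\nu L_\nu^{-1/2}<\log2$, it follows that $L_\nu\le2^{\nu+1}L_0$. Put
$$d_\nu=(b+1)(\nu+2)^2,\qquad p_\nu=2^\nu\Big(1+\sum_{\nu'\ge\nu}2^{-\nu'-1}d_{\nu'}\Big),\qquad q=2p_0+b+2 .$$
Then $p_{\nu+1}=2p_\nu-d_\nu$ and $2^\nu\le p_\nu\le2^\nu p_0$.

We let the order of the moment decrease with the scale. Write $\|X\|_s=(\mathbb EX^s)^{1/s}$, put $\theta_\nu=\theta+\nu/\tau\le(\nu+1)\theta$, and let
$$y_\nu=\max_{\Lambda\subset\Lambda_{L_\nu}(0)}\|Y_{L_\nu}(0,\Lambda)\|_{1/\theta_\nu}.$$
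We prove by induction that $y_\nu\le L_0^{-p_\nu\theta}$.

By (P2), (3.4) and Jensen's inequality, $\mathbb EW_\Lambda^{2/\theta}\le e^2L_0^b$ for $\Lambda\subset\Lambda_{L_0}(0)$. Since $Y\le W$, (P1) and the Cauchy–Schwarz inequality give
$$\mathbb E\,Y_{L_0}(0,\Lambda)^{1/\theta}\le L_0^{-q}+eL_0^{(b-q)/2}\le L_0^{-p_0}.$$
This is the case $\nu=0$.

Now let $\Lambda\subset\Lambda_{L_{\nu+1}}(0)$, and take $j,k\in\Lambda$ with $j\in B_0$ and $k\in B_n$. If $|n|_\infty\le2L_\nu$, the weight of $k$ at scale $L_{\nu+1}$ is at most $e^{-\kappa L_\nu/2}$. Otherwise $\Lambda'=\Lambda\cap\Lambda_{L_\nu}(0)$ and $\Lambda''=\Lambda\cap\Lambda_{L_\nu}(n)$ are disjoint. Extend their Green matrices by zero. Two applications of the resolvent identity give
$$1_{\Lambda'}\Gamma_\Lambda1_{\Lambda''}=-\Gamma_{\Lambda'}G\,\Gamma_{\Lambda''}+\Gamma_{\Lambda'}G\,1_{\Lambda\setminus\Lambda'}\,\Gamma_\Lambda\,1_{\Lambda\setminus\Lambda''}G\,\Gamma_{\Lambda''}.$$
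Let $Y'=Y_{L_\nu}(0,\Lambda')$ and $Y''_n=Y_{L_\nu}(n,\Lambda'')$. These are independent.

By (3.3), an entry of $G$ joining $\Lambda'$ to $\Lambda''$ is bounded by the product of the two weights. So the $(j,k)$ entry of the first term is at most $N_\Lambda^2Y'Y_n''$. In the second term, the row to the left of $\Gamma_\Lambda$ has norm at most $N_\Lambda^{3/2}Y'$, and the column to its right has norm at most $N_\Lambda^{3/2}Y_n''$. Therefore
$$Y_{L_{\nu+1}}(0,\Lambda)\le W_\Lambda\max\Big\{e^{-\kappa L_\nu/2},\ \max_{2L_\nu<|n|_\infty\le L_{\nu+1}}Y'Y''_n\Big\}.$$
The maximum has at most $L_{\nu+1}^b$ terms. Hölder's inequality with $\theta_{\nu+1}=\theta_\nu+1/\tau$ yields
$$y_{\nu+1}\le(1+D)L_{\nu+1}^{b\theta_{\nu+1}}\max\{e^{-\kappa L_\nu/2},y_\nu^2\}\le L_0^{d_\nu\theta}\max\{e^{-\kappa L_\nu/2},y_\nu^2\},$$
where we used $L_{\nu+1}\le L_0^{\nu+2}$. By (3.4), $e^{-\kappa L_\nu/2}\le L_0^{-2^\nu q\theta}\le L_0^{-2p_\nu\theta}$. This completes the induction.

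Finally $y_\nu\le L_0^{-2^\nu\theta}\le e^{-2mL_\nu}$, and Markov's inequality gives (3.5). $\square$

## 4. Proof of the Conditions (P1) and (P2)

In this section $\beta>1$, and no constant depends on $\mu$ or $\lambda$. Put $\beta_1=(1+\beta)/2$, and fix $\epsilon\in(0,1/4)$ with
$$(1+\epsilon)^3(1-\epsilon)^{-2}+\epsilon\le\beta_1 .$$

Let $S$ be a finite set of impurities and $G_S$ its Gram matrix. The vectors $f_j$, $j\in S$, are linearly independent. Let $g_j^S$ be the dual basis of their span, so that $G_S^{-1}(j,k)=\langle g_j^S,g_k^S\rangle$. The vector $g_j^S$ has the least norm among all $g\in\mathcal H_0$ with $\langle f_k,g\rangle=\delta_{jk}$ for $k\in S$.

**Definition.** *Radii $r_k>0$, $k\in S$, are admissible if*
$$\sum_{k\in S:\ |z-\zeta_k|<r_k}\frac1{\pi r_k^2}\le\beta_1\qquad\text{for all }z\in\mathbb C.\tag{4.1}$$

Let $v_0(t)=\log t+1-t$ for $t<1$ and $v_0(t)=0$ for $t\ge1$. Given admissible radii, put
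$$v(z)=\sum_{k\in S}v_0\big(|z-\zeta_k|^2/r_k^2\big).$$
The Laplacian of the $k$-th term is $4\pi\delta_{\zeta_k}-4r_k^{-2}1_{\{|z-\zeta_k|<r_k\}}$. Hence
$$\Delta(2\kappa|z|^2+v)\ge2\pi(\beta-1),\qquad\prod_{k\in S}\min\Big(1,\frac{|z-\zeta_k|}{r_k}\Big)\le e^{v(z)/2}\le1.\tag{4.2}$$
Let $\mathrm d(z,z')$ be the infimum of $\int e^{v/2}|dz|$ over rectifiable curves joining $z$ to $z'$. Deleting impurities from $S$ preserves admissibility and can only increase $\mathrm d$.

**Lemma 4.1:** *There are $C,a>0$, depending only on $\kappa$, such that for any admissible radii*
$$\|g_j^S\|^2\le C\sup\{e^{-v(z)}:\ \delta_j/4\le|z-\zeta_j|\le\delta_j/2\},\tag{4.3}$$
$$|G_S^{-1}(j,k)|\le2\|g_j^S\|\,\|g_k^S\|\,e^{-a\,\mathrm d(\zeta_j,\zeta_k)}.\tag{4.4}$$
*Here $\delta_j$ is the smaller of $1$ and the distance from $\zeta_j$ to the other points of $S$.*

**Proof:** We use Hörmander's theorem in the following form. If $\varphi$ is subharmonic on $\mathbb C$, $\Delta\varphi\ge c>0$ and $\int|w|^2e^{-\varphi}<\infty$, then $\bar\partial U=w$ has a solution with
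$$\int|U|^2e^{-\varphi}\le\frac8c\int|w|^2e^{-\varphi}.$$
See Ref. 14, Lemma 4.4.1, and the proof of Theorem 4.4.2 there for the passage to non-smooth weights.

Let $g\in\mathcal H_0$, and let $\chi$ and $h$ be bounded real Lipschitz functions with $|\nabla h|\le1$. Mollifying $h$ at unit scale gives $\tilde h$ with $|\tilde h-h|\le1$ and $|\Delta\tilde h|\le C$. For small $a$, (4.2) shows that $\varphi=2\kappa|z|^2+v+2a\tilde h$ has $\Delta\varphi\ge\pi(\beta-1)$. Take $w=e^{\kappa|z|^2}g\,\bar\partial\chi$ and put $u=e^{-\kappa|z|^2}U$. Then $\chi g-u\in\mathcal H_0$ and
$$\int|u|^2e^{-2ah}\le\int|u|^2e^{-v-2ah}\le C\int|g|^2|\nabla\chi|^2e^{-v-2ah},\tag{4.5}$$
provided the last integral is finite. The function $u$ is continuous, and $e^{-v}$ is not integrable near any $\zeta_k$, $k\in S$. So $u$ vanishes at all these points.

To obtain (4.3), take $h=0$ and $g=f_j$. Take $0\le\chi\le1$ equal to $1$ for $|z-\zeta_j|\le\delta_j/4$ and to $0$ for $|z-\zeta_j|\ge\delta_j/2$, with $|\nabla\chi|\le4/\delta_j$. Then $\langle f_k,\chi f_j-u\rangle=\delta_{jk}$, so $\|g_j^S\|\le1+\|u\|$. Now apply (4.5).

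To obtain (4.4), take $g=g_j^S$, $h=\min\{\mathrm d(\zeta_j,\cdot),\mathrm d(\zeta_j,\zeta_k)\}$ and $\chi=e^{2ah}-1$. Since $|\nabla h|\le e^{v/2}$, (4.5) gives $\|e^{-ah}u\|\le Ca\|e^{ah}g\|$. The function $\chi g-u$ vanishes at every point of $S$, so it is orthogonal to $g$. Hence
$$\|e^{ah}g\|^2-\|g\|^2=\langle g,u\rangle\le Ca\|e^{ah}g\|^2 .$$
If $Ca\le1/2$ we get $\|e^{ah}g_j^S\|^2\le2\|g_j^S\|^2$. The same holds for $g_k^S$ with the corresponding function $h'$. Since $h+h'\ge\mathrm d(\zeta_j,\zeta_k)$, the Cauchy–Schwarz inequality gives (4.4). $\square$

Let $\gamma_j=\sup_S\|g_j^S\|^2\ge1$, where $S$ runs over all finite sets containing $j$. Bounding the norm by the trace gives
$$\|G_S^{-1}\|\le\sum_{j\in S}\gamma_j.\tag{4.6}$$

**Lemma 4.2:** *There is $s\in(0,1/8]$ such that $\mathbb E\sum_{j\in B_0}\gamma_j^s<\infty$.*

**Proof:** For an integer $r\ge3$ let $\varrho(z)=r+\epsilon|z|$. Call $r$ *suitable* if, for every $z$, the number of impurities in the disc with centre $z$ and radius $\varrho(z)/(1-\epsilon)$ is at most $1+\epsilon$ times its area. Put $r_k=\varrho(\zeta_k)$. If $|z-\zeta_k|<r_k$, then
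$$\varrho(z)/(1+\epsilon)<r_k<\varrho(z)/(1-\epsilon).\tag{4.7}$$
So for suitable $r$ the sum (4.1) is at most $(1+\epsilon)^3(1-\epsilon)^{-2}$, and these radii are admissible for every $S$.

The discs with centres in $B_n$ all lie in one union of cells whose area exceeds each of theirs by $O(\varrho(n))$. By (2.1), a large $r$ is unsuitable with probability at most $\sum_ne^{-c\varrho(n)^2}$. If $r_*$ is the least suitable integer, we conclude that $\mathbb P(r_*=r)\le Ce^{-c_1r^2}$ for some $c_1>0$.

Suppose that $r_*=r$ and $j\in B_0$, and let $z$ lie in the annulus in (4.3). By (4.7) only radii $r_k\le2r$ contribute to $v(z)$. Also $|z-\zeta_k|\ge|\zeta_j-\zeta_k|/2$ for $k\in S\setminus\{j\}$. Put
$$\Pi_j=\prod_{k\ne j}\max\Big(1,\frac{4r}{|\zeta_k-\zeta_j|}\Big),$$
with the product over all impurities. Then $\delta_j^{-1}\le\Pi_j$, and (4.2) gives $e^{-v(z)}\le(8r/\delta_j)^2\Pi_j^2$. Hence $\gamma_j\le Cr^2\Pi_j^4$.

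For $s\le1/8$, (2.2) gives
$$\mathbb E\sum_{j\in B_0}\Pi_j^{8s}\le\exp\Big(16\pi r^2r_b\frac{4s}{1-4s}\Big)\le e^{128\pi r_bsr^2}.$$
Using the Cauchy–Schwarz inequality twice, we find
$$\mathbb E\sum_{j\in B_0}\gamma_j^s\le C\sum_r r^{2s}\,\mathbb P(r_*=r)^{1/4}\,e^{64\pi r_bsr^2}.$$
This is finite for small $s$. $\square$

The metric $\mathrm d$ degenerates where the impurities are crowded. The next lemma shows that a long curve cannot stay in such places.

**Lemma 4.3:** *Let $p>0$. For all large $L$, with probability at least $1-L^{-p}$, the impurities in $\Lambda_L(0)$ have admissible radii for which*
$$\mathrm d(z,z')\ge\sqrt L\qquad\text{whenever }z\in B_0,\ |z'|_\infty\ge L/2 .$$

**Proof:** Let $\ell=\lceil(\log L)^{1/4}\rceil$. Group the cells into *small* squares of side $\ell$, and these into *large* squares of side $\ell^5$. In each small square call the first $\lfloor(1+\epsilon)\ell^2\rfloor$ impurities, in lexicographic order, *ordinary*. Call any others *surplus*. The numbers $Z$ of surplus impurities in the small squares are i.i.d., and (2.1) gives
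$$\mathbb P(Z>0)\le e^{-c\ell^2},\qquad\mathbb E(1+\epsilon)^Z\le1+2e^{-c\ell^2}.$$
For large $L$, a large square thus holds more than $\epsilon\ell^{10}/6$ surplus impurities with probability at most $2(1+\epsilon)^{-\epsilon\ell^{10}/6}$. This is smaller than any power of $1/L$. We may therefore assume that it happens for no large square meeting $\Lambda_L(0)$.

Give the ordinary impurities the radius $r=2\ell/\epsilon$. The small squares meeting a disc of radius $r$ lie in the concentric disc of radius $(1+\epsilon)r$. So the ordinary impurities contribute at most $(1+\epsilon)^3$ to (4.1). Give the surplus impurities the radius $\ell^5/2$. An open disc of this radius meets at most four large squares, so they contribute at most $16\epsilon/(6\pi)<\epsilon$. The radii are admissible.

Call a large square *clean* if neither it nor its eight neighbours contain a surplus impurity. This fails with probability at most $9\ell^8e^{-c\ell^2}$. Squares whose indices are congruent modulo 3 in both coordinates are clean independently.

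Let $K=\lfloor L/(4\ell^5)\rfloor$. There are at most $8^K$ self-avoiding chains of $K$ neighbouring large squares starting from the one that contains $B_0$. If half the squares of a chain are not clean, then at least $K/18$ of those lie in one congruence class. The probability that this occurs for some chain is at most
$$16^K\big(9\ell^8e^{-c\ell^2}\big)^{K/18}\le e^{-K}.$$
We exclude this event too.

The squares met by a curve from $z$ to $z'$ contain such a chain. The curve therefore visits at least $K/18$ clean squares of one congruence class. Choose a point $x$ of the curve in each of them. The unit discs about these points are disjoint, and the curve leaves each disc.

In such a disc only ordinary impurities contribute to $v$, and there are at most $n_1=C\ell^2$ of these. For a set of $t\in(0,1)$ of measure at least $1/2$, the circle of radius $t$ about $x$ stays at distance at least $1/(4n_1)$ from all of them. On these circles (4.2) gives
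$$e^{v/2}\ge(4n_1r)^{-n_1}\ge e^{-C\ell^2\log\ell}.$$
The curve crosses all these circles. Hence $\mathrm d(z,z')\ge\frac K{36}e^{-C\ell^2\log\ell}=L^{1-o(1)}$. $\square$

We can now prove (P2). The Wegner estimate is taken on a logarithmic scale, which makes it uniform as $\lambda\to0$.

**Lemma 4.4:** *Let $\kappa_1>\pi/2$. There are $\tau\in(0,1)$ and $b\ge5$ such that (P2) holds for all $\kappa\ge\kappa_1$, all $\mu$ and all $\lambda\in\mathbb R$.*

**Proof:** The Gram matrix at field $\kappa$ is the entrywise product of those at $\kappa_1$ and $\kappa-\kappa_1$. The second factor is positive semidefinite with unit diagonal. By Schur's product theorem, $\|G_\Lambda^{-1}\|$ is at most its value at $\kappa_1$. With $s$ given by Lemma 4.2 at $\kappa_1$, (4.6) therefore gives $\mathbb E\|G_\Lambda^{-1}\|^s\le C|\Lambda|$ uniformly in $\kappa\ge\kappa_1$.

Fix the positions and let $\tilde H(\omega)=G_\Lambda^{1/2}\Omega G_\Lambda^{1/2}$. Then $M_\Lambda^\lambda=G_\Lambda^{1/2}(1-\lambda\tilde H^{-1})G_\Lambda^{1/2}$, so
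$$\|\Gamma_\Lambda\|\le\|G_\Lambda^{-1}\|\,X,\qquad X=\|(1-\lambda\tilde H^{-1})^{-1}\|.$$
If $\lambda=0$, then $X=1$. Otherwise we may assume $\lambda>0$, since changing the signs of the strengths preserves $D$.

Let $\mathsf n(\omega)$ be the number of eigenvalues of $\tilde H(\omega)$ in $[\lambda,\infty)$. If $X>1/\eta$ with $0<\eta\le1/2$, then $\mathsf n((1+\eta)\omega)>\mathsf n((1-\eta)\omega)$. Pass from $(1-\eta)\omega$ to $(1+\eta)\omega$ one coordinate at a time. Changing the $j$-th coordinate is a monotone rank one perturbation. So as a function of that coordinate $\mathsf n$ jumps at no more than one point $t_j$, which does not depend on $\omega_j$. The $j$-th step can change $\mathsf n$ only if $\omega_j$ lies between $t_j/(1+\eta)$ and $t_j/(1-\eta)$. This has probability at most
$$D\log\frac{1+\eta}{1-\eta}\le3D\eta.\tag{4.8}$$

Thus, given the positions, $\mathbb P(X>t)\le3(1+N_\Lambda)(1+D)/t$ for all $t>0$. With $\tau=s/2$ we obtain
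$$\mathbb EW_\Lambda^\tau\le C(1+D)^\tau\,\mathbb E\big[(1+N_\Lambda)^{4\tau}(1+\|G_\Lambda^{-1}\|)^\tau\big]\le C(1+D)^\tau(1+|\Lambda|).$$
This gives (P2) for large $b$. $\square$

The last two lemmas establish (P1), first at an arbitrary supercritical field and then at high fields.

**Lemma 4.5:** *Let $\kappa>\pi/2$ and $q,\theta>0$. For every sufficiently large $L$ there are $A>1$ and $\eta>0$ such that (P1) holds with $L_0=L$ whenever*
$$\mu\{t:\ |\lambda|/A\le|t|\le A|\lambda|\}\le\eta.\tag{4.9}$$

**Proof:** Let $p=(q+3)/s$. For large $L$, Lemmas 4.2 and 4.3 and Markov's inequality give an event of probability at least $1-L^{-q}/2$ on which the conclusion of Lemma 4.3 holds and
$$N_{\Lambda_L(0)}\le\sum_{j\in\Lambda_L(0)}\gamma_j\le L^p.$$
Put $\eta=L^{-q}(2L+1)^{-2}/2$. Outside a further event of probability at most $L^{-q}/2$, every impurity in $\Lambda_L(0)$ is either *strong*, meaning $|\lambda/\omega_j|<1/A$, or *weak*, meaning $|\lambda/\omega_j|>A$.

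Let $S$ be the set of strong impurities in $\Lambda$, and split $M_\Lambda^\lambda$ into strong and weak blocks. For $A>L^p$ the inverse of the weak block has norm at most $(A-L^p)^{-1}$. The off-diagonal blocks have norm at most $L^p$. The Schur complement on $S$ therefore differs from $G_S$ by at most $A^{-1}+L^{2p}(A-L^p)^{-1}$, while $\|G_S^{-1}\|\le L^p$. By the block inversion formula there is a non-random $A$ for which
$$\|\Gamma_\Lambda-G_S^{-1}\oplus0\|\le\tfrac12L^{-q\theta}.$$

Let $j,k\in S$ with $j\in B_0$. If $|\zeta_k|_\infty\ge L/2$ we use (4.4) and Lemma 4.3. Otherwise $w_k\le e^{-\kappa L^2/8}$. In either case, for large $L$,
$$|G_S^{-1}(j,k)|\,w_k\le2L^p\max\{e^{-a\sqrt L},e^{-\kappa L^2/8}\}\le\tfrac12L^{-q\theta}.\qquad\square$$

**Lemma 4.6:** *Let $q>1$. There is $c_2\in(0,1/(4q\log25))$ such that, for all sufficiently large $\kappa$, (P1) holds with $L_0=25$ and $\theta=c_2\kappa$, for all $\lambda$ and all $\mu$ with $1+D\le e^{c_2\kappa}$.*

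**Proof:** Choose $\bar N$ and $\delta\in(0,1)$ so that, with probability at least $1-25^{-q}/2$, the box $\Lambda_{25}(0)$ contains at most $\bar N$ impurities and their mutual distances are at least $\delta$. Put $\eta=e^{-\kappa\delta^2/4}$ and $c_2=\delta^2/(4q\log25)$, so that $25^{-q\theta}=\eta$.

As in (4.8), the probability that $|1-\lambda/\omega_j|<\eta$ for some $j$ in the box is at most $3\cdot51^2D\eta$. This is less than $25^{-q}/2$ for large $\kappa$.

On the remaining event the diagonal entries of $M_\Lambda^\lambda$ have modulus at least $\eta$, and its off-diagonal part has norm at most $\bar N\eta^4$. For large $\kappa$ the Neumann series gives $\|\Gamma_\Lambda\|\le2/\eta$ and $|\Gamma_\Lambda(j,k)|\le2\bar N\eta^2$ for $j\ne k$. Since $w_j\le e^{-625\kappa/2}$ for $j\in B_0$, we get $Y_{25}(0,\Lambda)\le\eta$. $\square$

## 5. Proof of Theorem 3.1 parts (b), (c) and (d)

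We first choose the parameters of Theorem 3.4 uniformly for $\lambda$ in an interval $I$ containing $0$.

For (b), take $\tau$ and $b$ from Lemma 4.4 with $\kappa_1=\kappa$, and let $\theta=\max\{2/\tau,\log(1+D)\}$. Take $L_0$ large enough for (3.4) and Lemma 4.5. Then (4.9) holds on $I=[-\lambda_0,\lambda_0]$, where $\lambda_0=\eta/(2A\rho_b)$.

For (c), do the same with $\theta=2/\tau$. The left side of (4.9) is at most $4D\log A$. So we may take $I=\mathbb R$ if $D\le D_0=\min\{1,\eta/(4\log A)\}$.

For (d), use Lemma 4.4 with $\kappa_1=\pi$, and Lemma 4.6. Put $c_0=c_2/500$. If $\kappa$ is large and $D\le e^{c_0\kappa}$, all the hypotheses hold on $I=\mathbb R$, with $m=10c_0\kappa$.

Call the numbers $L_\nu$ *scales*. For a scale $L$, call $\Lambda_L(n)$ *$\lambda$-regular* if $Y_L(n,\Lambda_L(n))\le e^{-mL}$. In each of the three cases (3.5) gives
$$\mathbb P\big(\Lambda_L(n)\text{ is not }\lambda\text{-regular}\big)\le e^{-c_3\phi(L)}\qquad(\lambda\in I).\tag{5.1}$$
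It remains to deduce that $H$ is localized in $I$ with rate $m/10$. Constants may now depend on $\kappa$ and $\mu$.

For $|x|_\infty\ge2L_0$ let $L(x)$ be the largest scale not exceeding $|x|_\infty/2$. Then $L(x)\ge|x|_\infty/6$. For a polynomially bounded sequence $\xi$ put
$$\Sigma_\Lambda(\xi)=\sum_{k\in\Lambda}\sum_le^{-\kappa|\zeta_k-\zeta_l|^2/2}|\xi_l|.$$
Suppose that $\Lambda=\Lambda_L(n)$ is $\lambda$-regular. The identity $1_\Lambda\xi=\Gamma_\Lambda1_\Lambda(M^\lambda\xi-G1_{\Lambda^c}\xi)$ and (3.3) give
$$|\xi_k|\le e^{-mL}\Sigma_\Lambda(\xi)+\|\Gamma_\Lambda\|\,\|1_\Lambda M^\lambda\xi\|\qquad(k\in B_n).\tag{5.2}$$

Fix an impurity $j$. Let $u_l(\lambda)$ be the density of the measure $A\mapsto\langle f_l,1_A(H)f_j\rangle$ with respect to $\sigma_j$. Then $u_j=1$ and $\int|u_l|^2d\sigma_j\le1$. In particular $\sum_l(1+|\zeta_l|)^{-3}|u_l|<\infty$ for $\sigma_j$-almost every $\lambda$. The formula for $Hf_k$ gives $\lambda u_k=\sum_lG_{kl}\omega_lu_l$. So for $\sigma_j$-almost every $\lambda$,
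$$\xi_l=\omega_lu_l(\lambda)\quad\text{is polynomially bounded and satisfies}\quad M^\lambda\xi=0.\tag{5.3}$$

The next proof follows the averaging argument of Kotani and of Delyon, Lévy and Souillard.$^{24}$

**Lemma 5.1:** *Condition (L1) holds in $I$ with rate $m/10$.*

**Proof:** Let $\mathcal E$ be the set of $\lambda\in I$ for which $\Lambda_{L(n)}(n)$ fails to be $\lambda$-regular for infinitely many $n$. By (5.1), the Borel–Cantelli lemma and Fubini's theorem, almost surely $|\mathcal E|=0$. Each impurity lies in only finitely many of these boxes, so $\mathcal E$ does not depend on any single $\omega_j$. By (2.4), almost surely $\sigma_j(\mathcal E\cup\{0\})=0$ for all $j$.

For $\sigma_j$-almost every $\lambda\in I$, (5.2) and (5.3) now give $|\xi_k|\le Ce^{-m|\zeta_k|/9}$, because $6\sqrt2<9$. Then $\psi=\sum_k\xi_kf_k$ lies in the domain of $H$, and
$$H\psi=\lambda\psi,\qquad\langle f_j,\psi\rangle=\lambda\ne0,\qquad|\psi(z)|\le Ce^{-m|z|/10}.$$
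Thus in $I$ every $\sigma_j$ is carried by the countable set of eigenvalues. The $f_j$ span a dense subspace of $\mathcal N^\perp$, so the spectrum in $I$ is pure point. Each non-zero eigenvalue in $I$ is an atom of some $\sigma_j$, and it is simple. Its eigenfunction is therefore a multiple of the one just constructed. $\square$

**Lemma 5.2:** *Condition (L2) holds in $I$.*

**Proof:** We first estimate $Q_I$ between impurities. Let $\bar Q(n,n')\le1$ be the maximum of $Q_I(\zeta_k,\zeta_j)$ over $k\in B_n$ and $j\in B_{n'}$. For distant cells put $L=L(n-n')$, $\Lambda=\Lambda_L(n)$ and $T=e^{c_3\phi(L)/2}$. Let $\mathcal B$ be the set of $\lambda\in I\cap[-T,T]$ for which $\Lambda$ is not $\lambda$-regular.

We have $Q_I(\zeta_k,\zeta_j)=\int_I|u_k|\,d\sigma_j$. On $\mathcal B$ and on $|\lambda|>T$ we use the Cauchy–Schwarz inequality, and elsewhere we use (5.2) and (5.3). This gives
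$$Q_I(\zeta_k,\zeta_j)\le\sigma_j(\mathcal B)^{1/2}+T^{-1}\|Hf_j\|+R|\omega_k|^{-1}e^{-mL}\Sigma_\Lambda(1).$$
The set $\mathcal B$ is independent of the cell $B_{n'}$. So (2.4) and (5.1) give
$$\mathbb E\sum_{j\in B_{n'}}\sigma_j(\mathcal B)\le2\rho_bTe^{-c_3\phi(L)}=2\rho_b/T.$$
Also $\mathbb E|\omega_k|^{-1/2}<\infty$, and all moments of $N_n$, $\sum_{j\in B_{n'}}\|Hf_j\|$ and $\Sigma_\Lambda(1)$ are polynomially bounded in $L$. Using $\bar Q\le\bar Q^{1/2}$ we conclude that
$$\mathbb E\,\bar Q(n,n')\le Ce^{-c\phi(|n-n'|)}.\tag{5.4}$$

Next we expand $(1-P_{\mathcal N})f_y$ in the vectors $f_k$. If $S\subset S'$, then $g_k^S$ is the orthogonal projection of $g_k^{S'}$ on the smaller span. As $S$ increases to the set of all impurities, $g_k^S$ therefore converges to a vector $g_k$ with $\|g_k\|^2=\gamma_k$. Put $\xi^y_k=\langle g_k,f_y\rangle$. Then $|\xi_k^y|\le\gamma_k$, and by Lemma 4.2 the $\gamma_k$ are almost surely polynomially bounded.

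The projection of $f_y$ on the span belonging to $S$ is $\sum_{k\in S}\langle g_k^S,f_y\rangle f_k$. Dominated convergence gives
$$\langle f_x,(1-P_{\mathcal N})f_y\rangle=\sum_k\xi_k^y\langle f_x,f_k\rangle.\tag{5.5}$$
In particular $(M^0\xi^y)_k=\langle f_k,f_y\rangle$.

Let $\Xi_y(n)=\sum_{k\in B_n}|\xi_k^y|$. Lemma 4.2 gives $\mathbb E\,\Xi_y(n)^s\le C$. For $n$ far from $y$ put $L=L(n-y)$ and $\Lambda=\Lambda_L(n)$. The impurities in $\Lambda$ are at distance at least $L/2$ from $y$. If $\Lambda$ is $0$-regular, then (5.2) and (4.6) give
$$\Xi_y(n)\le\big(e^{-mL}+e^{-\kappa L^2/4}\big)N_\Lambda^2\,\Sigma_\Lambda(\gamma).$$
By Lemma 4.2 and the Cauchy–Schwarz inequality, the moment of order $s/2$ of $N_\Lambda^2\Sigma_\Lambda(\gamma)$ is polynomially bounded in $L$. On the event that $\Lambda$ is not $0$-regular we use (5.1) and the Cauchy–Schwarz inequality. Hence
$$\mathbb E\,\Xi_y(n)^{s/2}\le Ce^{-c\phi(|n-y|)}.\tag{5.6}$$
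So $\xi^y$ is almost surely summable, and by (5.5) the series $\sum_k\xi_k^yf_k$ converges in norm to $(1-P_{\mathcal N})f_y$.

Finally, $\Phi(H)=\Phi(0)P_{\mathcal N}+(1-P_{\mathcal N})\Phi(H)(1-P_{\mathcal N})$. Therefore
$$Q_I(x,y)\le e^{-\kappa|x-y|^2}+\sum_ne^{-\kappa\operatorname{dist}(x,B_n)^2}\,\Xi_y(n)+\sum_{n,n'}\Xi_x(n)\,\bar Q(n,n')\,\Xi_y(n').$$
Since $Q_I\le Q_I^{s/6}$, we may raise each summand to the power $s/6$. By Hölder's inequality, (5.4) and (5.6), the expectation of a term of the double sum is then at most
$$C\exp\big(-c\,[\phi(|x-n|)+\phi(|n-n'|)+\phi(|n'-y|)]\big).$$
The bracket is at least $\phi(|x-y|)$. Half of the exponent thus gives the required decay, and the other half makes the sum converge. The single sum is treated in the same way. $\square$

This proves parts (b), (c) and (d).

## 6. Proof of Theorem 3.1 part (e)

Let $\kappa\le\pi/2$, and suppose that the lower limit in (3.1) is a finite number $C_1$. By part (a) all eigenvalues are simple. Let $\psi_\alpha$ be the normalized eigenfunctions, and let $P_c$ be the projection on the continuous subspace.

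The RAGE theorem$^{25}$ states that, for a compact operator $A$, the time average of $\langle e^{-itH}f,Ae^{-itH}f\rangle$ converges to $\sum_\lambda\langle P_\lambda f,AP_\lambda f\rangle$. Here the $P_\lambda$ are the eigenprojections. We apply it to the compact operator $P_0(K-|z-y|^2)_+P_0$, with $K>0$. Truncating $|z-y|^2$ at $K$ in (3.1) and using bounded convergence, we obtain
$$\mathbb E\int_{B_0}dy\Big[K\|P_cf_y\|^2+\frac1\beta\sum_\alpha|\psi_\alpha(y)|^2\int\min(K,|z-y|^2)\,|\psi_\alpha(z)|^2dz\Big]\le C_1 .$$

Let $K\to\infty$. Almost surely $P_cf_y=0$ for almost every $y\in B_0$. By analyticity these vectors are total, so the $\psi_\alpha$ form an orthonormal basis of $\mathcal H_0$. Put
$$\pi_\alpha(n)=\int_{B_n}|\psi_\alpha|^2>0,\qquad V_\alpha=\inf_y\int|z-y|^2|\psi_\alpha(z)|^2dz .$$
Then $\sum_n\pi_\alpha(n)=1$ and $\sum_\alpha\pi_\alpha(0)=\beta$. The same limit gives
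$$V:=\mathbb E\sum_\alpha\pi_\alpha(0)V_\alpha\le\beta C_1<\infty .$$
In particular $z\psi_\alpha\in\mathcal H_0$ for all $\alpha$, and $V_\alpha=\|z\psi_\alpha\|^2-|\langle\psi_\alpha,z\psi_\alpha\rangle|^2$.

Expansion in the orthogonal basis $z^pe^{-\kappa|z|^2}$, $p\ge0$, gives the commutation relation
$$\|z\psi_\alpha\|^2-\|P_0\bar z\psi_\alpha\|^2=\frac1{2\kappa}.$$
Let $t_{\alpha\alpha'}=|\langle\psi_{\alpha'},z\psi_\alpha\rangle|^2$. Parseval's identity yields
$$\sum_{\alpha'\ne\alpha}t_{\alpha\alpha'}=V_\alpha,\qquad\sum_{\alpha'\ne\alpha}t_{\alpha'\alpha}=V_\alpha-\frac1{2\kappa}.$$

Now define
$$\mathcal T(n,n')=\sum_{\alpha\ne\alpha'}\pi_\alpha(n)\,t_{\alpha\alpha'}\,\pi_{\alpha'}(n').$$
This does not depend on the order or the phases of the eigenfunctions. For $\alpha\ne\alpha'$, adding a constant to $z$ does not change $t_{\alpha\alpha'}$. So $\mathcal T$ is covariant under shifts and (2.5) applies. Its left side is $V$, and its right side is $V-\beta/(2\kappa)=V-1/\pi$. Since $V$ is finite, this is a contradiction, and Theorem 3.1 is proved. $\square$

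## References

1. J. M. Combes, P. D. Hislop, Commun. Math. Phys. **177**, 603 (1996); W.-M. Wang, J. Funct. Anal. **146**, 1 (1997).
2. F. Germinet, A. Klein, J. H. Schenker, Ann. of Math. **166**, 215 (2007); Rev. Math. Phys. **21**, 1045 (2009).
3. T. C. Dorlas, N. Macris, J. V. Pulé, J. Stat. Phys. **87**, 847 (1997).
4. T. C. Dorlas, N. Macris, J. V. Pulé, Commun. Math. Phys. **204**, 367 (1999).
5. J. V. Pulé, M. Scrowston, *The spectrum of a magnetic Schrödinger operator with randomly located delta impurities*, arXiv:math-ph/9904031.
6. J. V. Pulé, M. Scrowston, J. Math. Phys. **38**, 6304 (1997).
7. F. Germinet, P. D. Hislop, A. Klein, J. Eur. Math. Soc. **9**, 577 (2007).
8. OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint, github.com/openai/math (2026).
9. Z. Gedik, M. Bayındır, Solid State Commun. **112**, 157 (1999).
10. E. Brézin, D. J. Gross, C. Itzykson, Nucl. Phys. B **235**, 24 (1984).
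11. K. Seip, J. Reine Angew. Math. **429**, 91 (1992); K. Seip, R. Wallstén, ibid., 107.
12. G. Chistyakov, Yu. Lyubarskii, L. Pastur, J. Math. Phys. **42**, 3754 (2001). For determinantal processes at the critical density see S. Ghosh, arXiv:1211.2435.
13. M. Ippoliti, S. D. Geraedts, R. N. Bhatt, Phys. Rev. B **97**, 014205 (2018).
14. L. Hörmander: *An Introduction to Complex Analysis in Several Variables*, 3rd ed. North-Holland, Amsterdam (1990).
15. B. Berndtsson, J. Ortega-Cerdà, J. Reine Angew. Math. **464**, 109 (1995).
16. M. Christ, J. Geom. Anal. **1**, 193 (1991); H. Delin, Ann. Inst. Fourier **48**, 967 (1998).
17. J. Fröhlich, T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus, A. Klein, Commun. Math. Phys. **124**, 285 (1989).
18. M. Aizenman, S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
19. M. Aizenman, S. Warzel, Commun. Math. Phys. **290**, 903 (2009).
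20. G. Battle, Lett. Math. Phys. **15**, 175 (1988).
21. J. Lu, K. D. Stubbs, arXiv:2107.10699; G. Panati, C. Rojas-Molina, V. Rossi, arXiv:2604.27194.
22. B. Simon, T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).
23. B. Simon, Rev. Math. Phys. **6**, 1183 (1994).
24. S. Kotani, Contemp. Math. **50**, 277 (1986); F. Delyon, Y. Lévy, B. Souillard, Commun. Math. Phys. **100**, 463 (1985).
25. G. Teschl: *Mathematical Methods in Quantum Mechanics*, Section 5.2. American Mathematical Society, Providence (2009).
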